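# Can We Count the Harmed After All? Identifying the Fraction Negatively Affected from Randomly Recorded Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experiment can show that a change helps on average, but not how many people it hurts. For a given set of covariates the best possible answer is an interval, which is wide unless the covariates predict the outcome very well. We show that this changes when the covariates are a random sample of the outcome's causes. Suppose each potential outcome is a stable function of many weakly dependent causes, none of them dominant, and each cause is recorded with the same *unknown* probability. Then a single randomized experiment identifies the fraction negatively affected in the limit of many causes. For non-binary outcomes it identifies the joint distribution of the potential outcomes. No monotonicity, rank invariance, conditional independence, or parametric form is assumed. If outcomes also involve luck that can never be recorded, and the recording probability is known, we recover the sharp bounds one would get by recording *every* cause. For independent causes we give a closed-form estimator that is minimax optimal up to an absolute constant. The main tool is a method for extrapolating any bounded low-degree polynomial from a random subset of its variables.

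## 1 Introduction

A team tests a redesign and finds that half of its customers renew under either version. Perhaps nobody was affected. Perhaps every customer who would have renewed now leaves, and all the others now stay. The team would act very differently in these two cases, and the experiment does not separate them.

Covariates help. Kallus [14] found the exact range of values of the fraction negatively affected (FNA) that is compatible with the distribution of covariates, treatment and outcome. That range shrinks to a point if the covariates determine the outcome. Real covariates explain only a small part of it, so the range stays wide. We would like to know the answer we *would* have reached had we recorded everything.

This is impossible if nothing relates the recorded variables to the unrecorded ones. We study one such relation, which Altonji, Elder and Taber [2] introduced to reason about confounding: the recorded variables are a random subset of the relevant ones. We prove that it can replace assumptions on how the two potential outcomes are coupled.

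1. **Point identification.** The FNA is identified in the limit of many causes, without knowing what fraction of them was recorded. The causes may be dependent and may interact (Theorem 1).
2. **Sharp bounds.** When luck remains, a known fraction of the causes yields the same sharp bounds as all of them (Theorem 2).
3. **Validity.** With no assumption on the outcomes, the same method still gives valid bounds (Theorem 3).
4. **The exact rate.** For independent causes we determine the minimax error, which shows why each condition on the outcomes is needed (Theorem 5).

The idea is as follows. The FNA is determined by the covariance of the two potential outcomes. Although these are never seen together, each is seen together with the recorded causes. We can therefore measure the part of their covariance that passes through any small group of recorded causes. Random recording makes these groups a survey sample of all groups, so their contributions can be scaled up. The right scale is the one at which each arm's own variance is fully accounted for.

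## 2 Problem Set Up and Randomly Recorded Causes

**The Population.** An individual has **core covariates** $V$, further **causes** $Z=(Z_1,\dots,Z_d)$, and potential outcomes $Y^*(0),Y^*(1)\in\{0,1\}$, where $1$ is the better outcome. The core covariates are always recorded, and their effects are unrestricted. Let
$$m_a=\mathbb E[Y^*(a)\mid V,Z].$$
The population is **complete** if $Y^*(a)=m_a$ almost surely for both $a$. Otherwise we call the remainder *luck*.

**The Data.** A set $S\subseteq[d]$ is drawn once for the whole study. It contains each $j$ independently with probability $p$. The observed covariates are $X=(V,Z_S)$. Treatment $A$ is randomized and we observe $Y=Y^*(A)$, so the experiment identifies
$$\mu_a=\mathbb E[Y\mid X,A=a]=\mathbb E[m_a\mid X].$$
A **procedure** receives the distribution of $X$ and two $[0,1]$-valued functions $\hat\mu_a$ of $X$ with $\|\hat\mu_a-\mu_a\|_2\le\delta$. The case $\delta=0$ is the identification problem. The case $\delta>0$ allows outcome models fitted by any method. The probabilities in our guarantees refer to the draw of $S$.

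### 2.1 Parameters of Interest

Let $M$ be the $2\times2$ matrix with entries $M_{ab}=\mathbb E[Y^*(a)Y^*(b)]$. Its diagonal $M_{aa}=\mathbb E\mu_a$ is identified. Our target is
$$\mathrm{FNA}=\mathbb P(Y^*(0)=1,\,Y^*(1)=0)=M_{00}-M_{01}.$$
By [14, Theorem 2], when the distributions of $(X,Y^*(0))$ and $(X,Y^*(1))$ are fixed, the possible values of the FNA form exactly the closed interval with endpoints
$$\mathrm{FNA}^-(\mu)=\mathbb E\max\{\mu_0-\mu_1,0\},\qquad \mathrm{FNA}^+(\mu)=\mathbb E\min\{\mu_0,1-\mu_1\}.$$
Replacing $\mu$ by $m$ gives the **full-information bounds** $\mathrm{FNA}^\pm(m)$. In a complete population both equal the FNA.

### 2.2 Diffuse Outcomes

We next say what it means for many weakly dependent causes to act in a stable way.

**Definition 1.** A **dictionary** is a family of features $\phi_\alpha$, each with a support $U(\alpha)\subseteq[d]$ and an integer degree $|\alpha|\ge|U(\alpha)|$. There are finitely many features of each degree, and $\phi_\alpha$ depends only on $(V,Z_{U(\alpha)})$. We require that almost surely, for all finitely supported $c$,
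$$\mathbb E\Big[\big(\textstyle\sum_\alpha c_\alpha\phi_\alpha\big)^2\,\Big|\,V\Big]\le\sum_\alpha c_\alpha^2. \tag{1}$$
The dictionary has **moment constants** $C(K,q)$ if, for all $K$ and $q\ge2$, the conditional $L_q$ norm of $\sum_{|\alpha|\le K}c_\alpha\phi_\alpha$ given $V$ is at most $C(K,q)\|c\|_2$.

A procedure has access only to the features supported in $S$.

**Definition 2.** Fix a **profile**, meaning two functions $K,B:(0,1]\to\{1,2,\dots\}$. A function $f(V,Z)$ is **$\tau$-diffuse** if for each $\epsilon\in[\tau,1]$ there are coefficients $c_\alpha(V)$, $|\alpha|\le K(\epsilon)$, with
$$\mathbb E\Big(f-\sum_\alpha c_\alpha\phi_\alpha\Big)^2\le\epsilon,\qquad \sum_\alpha\mathbb Ec_\alpha^2\le B(\epsilon),\qquad \max_j\sum_{\alpha:\,j\in U(\alpha)}\mathbb Ec_\alpha^2\le\tau .$$

The first two conditions say that interactions of very high order matter little. For independent fair bits this is noise stability [4]. The third says that no cause dominates. The following lemmas give a broad class of examples.

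**Lemma 1 (Dependent causes).** *Suppose $Z\in\mathbb R^d$ satisfies the Poincaré inequality $\operatorname{Var}(h(Z)\mid V)\le\kappa\,\mathbb E[\|\nabla h(Z)\|^2\mid V]$ for all locally Lipschitz $h$. Define the Appell polynomials $P_\alpha$, for multi-indices $\alpha$, by*
$$\frac{e^{u\cdot z}}{\mathbb E[e^{u\cdot Z}\mid V]}=\sum_\alpha P_\alpha(z)\frac{u^\alpha}{\alpha!}.$$
*Then $\phi_\alpha=P_\alpha(Z)/\sqrt{\kappa^{|\alpha|}|\alpha|!\,\alpha!}$ is a dictionary with universal moment constants. Its features supported in $S$ are determined by $\kappa$ and the distribution of $X$.*

This covers correlated Gaussians with covariance at most $\kappa I$, strongly log-concave distributions, and Lipschitz images of either.

**Lemma 2 (Threshold models).** *In the setting of Lemma 1, let $f=\mathbb I[g(V,WZ)>0]$, where $W$ has $\ell$ rows of norm at most one. Suppose $g$ is $\lambda$-Lipschitz in its second argument and $\mathbb P(|g(V,WZ)|\le u)\le\lambda u$ for all $u>0$. There is a profile depending only on $(\kappa,\ell,\lambda)$ with the following property. For every $\tau\in(0,1]$ there is $w(\tau,\kappa,\ell,\lambda)>0$ such that $f$ is $\tau$-diffuse whenever $\max_{ij}|W_{ij}|\le w$.*

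Neither $g$ nor $W$ needs to be known, and both may differ between the arms.

## 3 Identification and Sharp Bounds

Throughout this section we fix $p_0\in(0,1/2)$ and assume $p\in[p_0,1-p_0]$. No constant depends on $d$.

**Theorem 1 (Point Identification).** *Fix a profile and $\eta\in(0,1)$. There are $\tau,\delta>0$ and a procedure, using neither $p$ nor $d$, with the following property. For every dictionary and every complete population whose two potential outcomes are $\tau$-diffuse,*
$$\mathbb P\big(|\widehat{\mathrm{FNA}}-\mathrm{FNA}|>\eta\big)\le\eta .$$

Each condition on the outcomes concerns one arm at a time. To see how much freedom this leaves, take no core covariates, standard Gaussian $Z$, and $Y^*(a)=\mathbb I[w_a\cdot Z>0]$, where the $w_a$ are unit vectors with small entries. Then
$$\mathrm{FNA}=\arccos(w_0\cdot w_1)/(2\pi),$$
which can be anything in $[0,1/2]$. On average over $S$, the variance of $\mu_a$ is at most $p/4$. Hence, on average, $\mathrm{FNA}^-(\mu)\le\sqrt p/2$ and $\mathrm{FNA}^+(\mu)\ge1/2-\sqrt p/2$. For small $p$ these bounds say almost nothing, while Theorem 1 recovers the FNA to any accuracy once the entries of $w_a$ are small enough.

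This does not contradict the sharpness of the bounds in [14]. Once $S$ is known, one can tailor the unrecorded causes to produce any value in the interval. In our model the population is fixed before $S$ is drawn.

**Remark 1 (The Non-Binary Case).** Let outcomes take values in any space, and fix sets $E_0,E_1$. The binary outcomes $\mathbb I[Y^*(0)\in E_0]$ and $\mathbb I[Y^*(1)\notin E_1]$ have FNA equal to $\mathbb P(Y^*(0)\in E_0,\,Y^*(1)\in E_1)$. Theorem 1 recovers this probability whenever the two indicators are diffuse.

For example, let $Y^*(a)=g_a(V,W_aZ)$ be real-valued with bounded density, with $g_a$ and $W_a$ as in Lemma 2. That lemma applies to every half-line. Using a finite grid of marginal quantiles, we recover the whole joint distribution function, uniformly and to any accuracy.

Completeness rules out luck. The next result allows any amount of it.

**Theorem 2 (Sharp Bounds).** *Fix a profile, moment constants, and $\eta\in(0,1)$. There are $\tau,\delta>0$ and a procedure using $p$ with the following property. Whenever $m_0$ and $m_1$ are $\tau$-diffuse, it returns both $\mathrm{FNA}^-(m)$ and $\mathrm{FNA}^+(m)$ within $\eta$, with probability at least $1-\eta$.*

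*These bounds are sharp. Every value between them is the FNA of a population that has the same $m_0,m_1$ and generates the same data distribution for every $S$.*

## 4 Estimation Methodology

### 4.1 Re-formulating the FNA

Fix positive integers $K$ and $t$. For $T\subseteq[d]$, define operators on square-integrable functions of $(V,Z)$, and a $2\times2$ matrix, by
$$Q_Tf=\sum_{|\alpha|\le K,\ U(\alpha)\subseteq T}\phi_\alpha\,\mathbb E[\phi_\alpha f\mid V],\qquad \Pi_T=I-(I-Q_T)^t,$$
$$F_{ab}(\mathbf 1_T)=\langle m_a,\Pi_Tm_b\rangle. \tag{2}$$
Here $\mathbf 1_T$ is the indicator vector of $T$. The function $\Pi_Tm_a$ is the fit after $t$ steps of least-squares boosting with the causes in $T$.

**Lemma 3.**

*(a) The matrix $F$ extends to a multilinear polynomial on $\mathbb R^d$ of degree at most $Kt$. For $x\in[0,1]^d$, its entries lie in $[-1,1]$ and $0\preceq F(x)\preceq M$.*

*(b) For $T\subseteq S$ we have $\Pi_Tm_a=\Pi_T\mu_a$. The computable matrix $G_{ab}(\mathbf 1_T)=\langle\hat\mu_a,\Pi_T\hat\mu_b\rangle$ is entrywise within $2\delta$ of $F(\mathbf 1_T)$. It extends to a multilinear polynomial on $\mathbb R^S$ of degree at most $Kt$.*

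*(c) Suppose $m_a$ is $\tau$-diffuse and $\epsilon\in[\tau,1]$. Take $K=K(\epsilon)$ and $t=\lceil B(\epsilon)/\epsilon\rceil$. If $|J|\tau\le\epsilon$ and $T=[d]\setminus J$, then*
$$\|m_a-\Pi_Tm_a\|_2^2\le\langle m_a,(I-\Pi_T)m_a\rangle\le10\epsilon .$$

So we can evaluate a bounded low-degree polynomial when the unrecorded variables are set to zero, and we want its value when nearly all variables are set to one.

### 4.2 Extrapolation Algorithm

By multilinearity, $F(\mathbf 1_S/p)$ is unbiased for $F(\mathbf 1_{[d]})$. This is Horvitz–Thompson weighting [12], applied to causes. Its variance need not be small. With dependent causes, a variable can strongly influence $F$ even though it plays almost no part in generating the outcome. We must remove such variables while seeing only part of $F$, and removing some can make others influential.

The following rule handles this. We write $|\cdot|$ for the largest absolute entry. The integers $0=n_0<n_1<\cdots$ are supplied by Theorem 4.

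> **Algorithm 1: $\operatorname{Ext}(G,r)$ at accuracy $\eta$**
>
> 1. Set $H=\emptyset$ and $i=0$.
> 2. Look for a set $H'$ with $H\subseteq H'\subseteq S$, $|H'|\le n_{i+1}$, and $|G(r\mathbf 1_{S\setminus H'})-G(r\mathbf 1_{S\setminus H})|>\eta/4$.
> 3. If there is one, set $H=H'$, increase $i$ by one, and go to step 2.
> 4. Otherwise return $G(r\mathbf 1_{S\setminus H})$.

When $p$ is known we use $r=1/p$. When it is unknown, we increase $r$ until both arms are explained.

> **Algorithm 2: FNA with unknown $p$, at tolerance $\epsilon$**
>
> 1. Form $G$ as in Lemma 3, with $K=K(\epsilon)$ and $t=\lceil B(\epsilon)/\epsilon\rceil$.
> 2. Compute $\hat F(r)=\operatorname{Ext}(G,r)$ at accuracy $\epsilon$ on a fine grid of $r\in[0,1/p_0]$.
> 3. Let $\hat r$ be the smallest grid point with $\hat F_{aa}(\hat r)\ge\mathbb E\hat\mu_a-13\epsilon$ for both $a$.
> 4. Return $\mathbb E\hat\mu_0-\hat F_{01}(\hat r)$, or $0$ if there is no such point.

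### 4.3 A Closed Form for Independent Causes

Suppose the $Z_j$ are independent given $V$, with values in arbitrary spaces. Every square-integrable $f$ then has an orthogonal ANOVA decomposition $f=\sum_Uf_U$, taken conditionally on $V$, and $\mathbb E[f\mid X]=\sum_{U\subseteq S}f_U$ [18, Ch. 8]. Define
$$\Gamma_{ab}(r)=\sum_{U\subseteq S,\ |U|\le K}r^{|U|}\langle\hat\mu_{a,U},\hat\mu_{b,U}\rangle .$$
Let $\hat r\ge1$ solve $\operatorname{tr}\Gamma(\hat r)=\mathbb E\hat\mu_0+\mathbb E\hat\mu_1$, taking $\hat r=1$ if $\Gamma$ is constant. The estimator is
$$\widehat{\mathrm{FNA}}=\mathbb E\hat\mu_0-\Gamma_{01}(\hat r), \tag{3}$$
clipped to $[0,1]$. Its only tuning parameter is $K$.

## 5 Robustness and Optimality Guarantees

### 5.1 Validity Without Assumptions on the Outcomes

If we know an upper bound on $p$, the method gives valid bounds even with luck, dominant causes, or interactions of any order.

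**Theorem 3 (Validity).** *Let $p\in[p_0,1-p_0]$, $\bar p\ge p$ and $\delta=0$. For any dictionary and any $K,t$, let $\hat F=\operatorname{Ext}(G,1/\bar p)$ at accuracy $\eta$. For every population, with probability at least $1-\eta$,*
$$\big|\mathrm{FNA}-(\mathbb E\mu_0-\hat F_{01})\big|\le\eta+\sqrt{(\mathbb E\mu_0-\hat F_{00}+\eta)(\mathbb E\mu_1-\hat F_{11}+\eta)} .$$

This interval can be intersected with $[\mathrm{FNA}^-(\mu),\mathrm{FNA}^+(\mu)]$. Theorems 1–3 all rest on the next result, which places no condition on the influences of the variables.

**Theorem 4 (Extrapolation).** *Fix integers $D,k\ge1$, $p_0\in(0,1/2)$ and $\eta\in(0,1)$. There are $N\ge1$, $\delta_0>0$ and integers $(n_i)$ with the following property.*

*Let $p\in[p_0,1-p_0]$, and let $F:\mathbb R^d\to\mathbb R^k$ be multilinear of degree at most $D$, with $|F|\le1$ on $\{0,1\}^d$. With probability at least $1-\eta$, the following holds simultaneously for all $r\in[0,1/p_0]$ and all multilinear $G$ of degree at most $D$ with $\max_{T\subseteq S}|G(\mathbf 1_T)-F(\mathbf 1_T)|\le\delta_0$. There is a set $J$ with $|J|\le N$ such that*
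$$\big|\operatorname{Ext}(G,r)-F(rp\,\mathbf 1_{[d]\setminus J})\big|\le\eta .$$

### 5.2 The Minimax Rate

Let $\mathcal P(K,\epsilon,\tau)$ consist of the complete populations, with any $d$, whose causes are independent given $V$ and whose outcomes satisfy
$$\sum_{|U|>K}\|m_{a,U}\|_2^2\le\epsilon,\qquad \max_j\sum_{U\ni j,\ |U|\le K}\|m_{a,U}\|_2^2\le\tau,\qquad a=0,1.$$

**Theorem 5 (Minimax Rate).** *Let $p\in(0,1)$, $K\ge1$, $\epsilon\in[0,1]$ and $\tau\in(0,1]$. On $\mathcal P(K,\epsilon,\tau)$, estimator (3) satisfies*
$$\big(\mathbb E(\widehat{\mathrm{FNA}}-\mathrm{FNA})^2\big)^{1/2}\le2\epsilon+2\sqrt{\tau(p^{-K}-1)}+6\delta p^{-K}.$$
*Every estimator, even one given $p$, $d$, $S$ and the exact data distribution, has worst-case mean squared error on this class at least*
$$\tfrac1{384}\min\big\{1,\ \epsilon^2+\tau(p^{-K}-1)\big\}.$$

For $\delta=0$ the two bounds match, so not knowing $p$ costs at most a constant factor. Neither high-order interactions nor dominant causes can be left unrestricted. For fixed $p$, the boundary between recoverable and unrecoverable interactions lies at order $\log(1/\tau)/\log(1/p)$.

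If the variance above order $K$ decays like $K^{-\beta}$, the best choice of $K$ gives error $O\big(\log^{-\beta}(1/(\tau+\delta))\big)$ for fixed $p$. The Gaussian threshold example has $\beta=1/2$.

## 6 Connections, Limitations, Extensions, and Conclusions

**Connections to partial identification.** Bounds on the joint distribution of potential outcomes are studied in [9, 11, 14, 21]. Later work improves inference on the bounds for a given covariate set [13, 23]. Existing routes to point identification restrict the relation between the two outcomes. They assume monotonicity [21], rank invariance or independent gains [11], conditional independence [20], a factor structure [6], or a transition law shared across experiments [22]. To our knowledge, identification from the way covariates are recorded is new.

**Connections to sampled covariates.** The recording model, and the normalization that all causes together explain all the variance, come from [2]. Both are developed in [7, 19] for omitted-variable bias in regression. The linear version of our idea is familiar in genetics, where a panel of markers is used to estimate the genetic correlation of traits measured on different people [5]. Kong and Valiant [15] estimate explained variance through polynomials in the covariance operator when subjects are scarce. We use that device in (2) when causes are scarce.

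**Connections to analysis.** Lemma 1 uses the standard iteration of Poincaré-type inequalities [1, 10]. The gradient bound in Lemma 4 below is of the kind studied in [3]. Its triangular version uses the classical logarithmic bound for triangular truncation [16]. Lemma 5 is related to the junta theorem for bounded functions [8]. The added difficulty in Theorem 4 is that the influential variables must be found from the same random subset that is used to extrapolate.

**Limitations and Extensions.** Random recording is a substantive assumption. Variables chosen for their known importance, and strong common factors, must be placed in $V$. If unrecordable luck matters, Algorithm 2 can wrongly attribute it to unrecorded causes, and Theorem 2 or 3 should be used instead.

Identification holds in the limit $\tau\to0$, and convergence can be logarithmically slow. For dependent causes our constants are very large and Algorithm 1 is not practical. Sharp rates in that case remain open. We treat the covariate distribution as known, and we have not evaluated the estimators on data.

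**Conclusions.** What an experiment reveals about individual harm depends on how its covariates were selected, as well as on how much they predict. A random fraction of many diffuse causes can determine what all of them would have revealed, including the FNA itself when no luck remains.

## References

[1] R. Adamczak and P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields*, 2015.

[2] J. Altonji, T. Elder, and C. Taber. Selection on observed and unobserved variables: Assessing the effectiveness of Catholic schools. *J. Political Economy*, 2005.

[3] A. Bačkurs and M. Bavarian. On the sum of $L_1$ influences. *CCC*, 2014.

[4] I. Benjamini, G. Kalai, and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS*, 1999.

[5] B. Bulik-Sullivan et al. An atlas of genetic correlations across human diseases and traits. *Nature Genetics*, 2015.

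[6] P. Carneiro, K. Hansen, and J. Heckman. Estimating distributions of treatment effects with an application to the returns to schooling and measurement of the effects of uncertainty on college choice. *International Economic Review*, 2003.

[7] P. Diegert, M. Masten, and A. Poirier. An axiomatic approach to comparing sensitivity parameters. Preprint, 2025.

[8] I. Dinur, E. Friedgut, G. Kindler, and R. O'Donnell. On the Fourier tails of bounded functions over the discrete cube. *Israel J. Math.*, 2007.

[9] Y. Fan and S. Park. Sharp bounds on the distribution of treatment effects and their statistical inference. *Econometric Theory*, 2010.

[10] F. Götze and H. Sambale. Higher order concentration in presence of Poincaré-type inequalities. *High Dimensional Probability VIII*, 2019.

[11] J. Heckman, J. Smith, and N. Clements. Making the most out of programme evaluations and social experiments. *Review of Economic Studies*, 1997.

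[12] D. Horvitz and D. Thompson. A generalization of sampling without replacement from a finite universe. *JASA*, 1952.

[13] W. Ji, L. Lei, and A. Spector. Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

[14] N. Kallus. What's the harm? Sharp bounds on the fraction negatively affected by treatment. *NeurIPS*, 2022.

[15] W. Kong and G. Valiant. Estimating learnability in the sublinear data regime. *NeurIPS*, 2018.

[16] S. Kwapień and A. Pełczyński. The main triangle projection in matrix spaces and its applications. *Studia Math.*, 1970.

[17] M. Ledoux. *The Concentration of Measure Phenomenon*. AMS, 2001.

[18] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[19] E. Oster. Unobservable selection and coefficient stability: Theory and evidence. *J. Business & Economic Statistics*, 2019.

[20] C. Shen, J. Jeong, X. Li, P.-S. Chen, and A. Buxton. Treatment benefit and treatment harm rate to characterize heterogeneity in treatment effect. *Biometrics*, 2013.

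[21] J. Tian and J. Pearl. Probabilities of causation: Bounds and identification. *Ann. Math. Artif. Intell.*, 2000.

[22] P. Wu and X. Mao. The promises of multiple experiments: Identifying joint distribution of potential outcomes. Preprint, 2025.

[23] Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

---

# Supplementary Materials

Appendix B uses Lemma 3, Lemma 4 and Theorem 4, whose proofs in Appendices C and D do not depend on it.

## A Proofs for Section 2

### A.1 Proof of Lemma 1

All expectations in this proof are conditional on $V$. Under a Poincaré inequality, every centered 1-Lipschitz function $h$ satisfies $\mathbb Ee^{c|h|}\le C$, with constants depending only on $\kappa$ [17, Ch. 3]. So the generating function is defined near $u=0$, and all polynomials are integrable.

Setting $u_j=0$ outside the support of $\alpha$ shows that $P_\alpha$ involves only the causes in that support and their conditional distribution. Differentiating the generating function in $z$ and taking expectations gives $\mathbb E\,\partial^\beta P_\alpha(Z)=\alpha!\,\mathbb I[\alpha=\beta]$. Hence, for $h=\sum_\alpha c_\alpha\phi_\alpha$,
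$$c_\alpha^2=\kappa^{|\alpha|}\frac{|\alpha|!}{\alpha!}(\mathbb E\,\partial^\alpha h)^2,\qquad \sum_{|\alpha|=l}c_\alpha^2=\kappa^l\|\mathbb E\nabla^lh\|^2, \tag{4}$$
where tensors carry the Euclidean norm.

The Poincaré inequality, applied to each entry of $\nabla^lh$, gives
$$\mathbb E\|\nabla^lh\|^2\le\|\mathbb E\nabla^lh\|^2+\kappa\,\mathbb E\|\nabla^{l+1}h\|^2.$$
Iterating and using (4), we get $\kappa^l\,\mathbb E\|\nabla^lh\|^2\le\|c\|_2^2$ for every $l$. The case $l=0$ is (1).

For the moment constants it suffices to let $q\ge4$ be a power of two. For $g\ge0$, apply the Poincaré inequality to $g^{q/2}$ and then Hölder's inequality. This gives
$$\|g\|_q^2\le\|g\|_{q/2}^2+\tfrac14\kappa q^2\|\nabla g\|_q^2.$$
Iteration yields $\|g\|_q\le\|g\|_2+q\sqrt\kappa\,\|\nabla g\|_q$. For $g_l=\kappa^{l/2}\|\nabla^lh\|$ this implies $\|g_l\|_q\le\|c\|_2+q\|g_{l+1}\|_q$. If $h$ has degree at most $K$, then $g_{K+1}=0$, so $\|h\|_q\le(K+1)q^K\|c\|_2$. ∎

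### A.2 Proof of Lemma 2

Let $\xi=W(Z-\mathbb E[Z\mid V])$. By the exponential moment bound above and Hölder's inequality, $\mathbb E[e^{2c\|\xi\|_1}\mid V]\le C$ for constants $c,C>0$ depending only on $\kappa$ and $\ell$.

Fix $\epsilon$. Replace the indicator by a linear ramp of width $\epsilon/(4\lambda)$. This approximates $f$ in $L_2$, within $\sqrt\epsilon/2$, by a function $\psi(V,\xi)\in[0,1]$. Its Lipschitz constant in $\xi$ depends only on $\epsilon$ and $\lambda$.

The functions $P(x)e^{-c\|x\|_1}$, with $P$ a polynomial, are dense in $C_0(\mathbb R^\ell)$. Indeed, suppose a finite signed measure $\nu$ annihilates them. The Fourier transform of $e^{-c\|x\|_1}\nu$ is analytic in a strip and has all derivatives zero at the origin, so $\nu=0$.

By the Arzelà–Ascoli theorem, $[0,1]$-valued functions with a given Lipschitz constant are totally bounded in the norm $\sup_x|\psi(x)|e^{-c\|x\|_1}$. So there is a finite list of polynomials, depending only on $(\epsilon,\kappa,\ell,\lambda)$, such that each $\psi(v,\cdot)$ is within $\sqrt{\epsilon/(4C)}$ of one of them in this norm. Let $P^v$ be the first such polynomial and set $h=P^V(\xi)$. Then $\|f-h\|_2^2\le\epsilon$.

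The function $h$ is a polynomial in $Z$ of bounded degree, so it is a combination of Appell polynomials of bounded degree. The tensor $\mathbb E[\nabla^lh\mid V]$ is a sum of $\ell^l$ tensor products of rows of $W$, with bounded coefficients. Its norm is therefore bounded. Its entries that involve a given index $j$ have total square at most a constant times $\max_iW_{ij}^2$.

By (4), these two facts give the last two conditions in Definition 2. It suffices to use dyadic values of $\epsilon$. Only finitely many are needed to cover $[\tau,1]$, so one $w>0$ serves for all of them. ∎

## B Proofs for Section 3

### B.1 Proof of Theorem 1

Run Algorithm 2 with $\epsilon=\eta/17$. Apply Theorem 4 to (2) with $D=Kt$, $k=4$ and accuracy $\epsilon$, obtaining $N$ and $\delta_0$. Set $\tau=\epsilon/N$ and $\delta=\min\{\epsilon,\delta_0/2\}$. By Lemma 3(b), the input $G$ is admissible. We work on the event of Theorem 4, which has probability at least $1-\epsilon$.

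By Lemma 4(a), the maps $r\mapsto F(rp\mathbf 1_{[d]\setminus J})$ have a common Lipschitz constant depending only on $D$ and $p_0$. Choose a grid containing $0$ that is fine enough for these maps to vary by at most $\epsilon$ within each grid interval.

*The search stops by $1/p$.* Let $r_*$ be the largest grid point not exceeding $1/p$. For some $J$ with $|J|\le N$,
$$|\hat F(r_*)-F(\mathbf 1_{[d]\setminus J})|\le2\epsilon .$$
Completeness gives $\|m_a\|_2^2=M_{aa}$. So Lemma 3(c) gives $F_{aa}(\mathbf 1_{[d]\setminus J})\ge M_{aa}-10\epsilon$. Since $|\mathbb E\hat\mu_a-M_{aa}|\le\epsilon$, the point $r_*$ passes the test in step 3. Thus $\hat r$ exists and $\hat rp\le1$.

*The value at the stopping point is accurate.* For some $J'$, the matrix $\hat F(\hat r)$ is within $\epsilon$ of $F(x)$, where $x=\hat rp\mathbf 1_{[d]\setminus J'}\in[0,1]^d$. By Lemma 3(a), $\Delta=M-F(x)$ is positive semidefinite. The stopping rule gives $\Delta_{aa}\le15\epsilon$ for both $a$. Therefore
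$$|\Delta_{01}|\le\sqrt{\Delta_{00}\Delta_{11}}\le15\epsilon .$$
It follows that $|\hat F_{01}(\hat r)-M_{01}|\le16\epsilon$, and the output is within $17\epsilon=\eta$ of $M_{00}-M_{01}$. ∎

### B.2 Proof of Theorem 2

Both endpoints are expectations of continuous functions of $(m_0,m_1)\in[0,1]^2$. By the Weierstrass theorem and a union bound, it suffices to estimate one moment $\mathbb E\prod_{i=1}^sm_{a_i}$ within any given $\gamma\in(0,1)$, with probability at least $1-\gamma$.

We approximate the factors with increasing accuracy. Choose $\epsilon_1,\dots,\epsilon_s\in(0,1]$ in turn. Having chosen $\epsilon_i$, put
$$K_i=K(\epsilon_i),\qquad t_i=\lceil B(\epsilon_i)/\epsilon_i\rceil,\qquad \Lambda_i=\max\{1,\,t_iC(K_i,2s)\}.$$
At each step we take $\epsilon_i$ so small that $\Lambda_1\cdots\Lambda_{i-1}\sqrt{10\epsilon_i}\le\gamma/(2s)$. Let $\Lambda=\prod_i\Lambda_i$.

Let $h_i(T)=\Pi_Tm_{a_i}$, with parameters $(K_i,t_i)$. We have $\Pi_T=Q_T\sum_{l<t_i}(I-Q_T)^l$, and (1) holds conditionally on $V$. So $h_i(T)$ is a combination of features whose coefficient vector has norm at most $t_i$ almost surely. Consequently $\|h_i(T)\|_{2s}\le\Lambda_i$ for every $T$. The same holds with $\hat\mu_{a_i}$ in place of $m_{a_i}$.

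Define
$$F(\mathbf 1_T)=\Lambda^{-1}\,\mathbb E\prod_{i=1}^sh_i(T).$$
This is bounded by one and agrees with a multilinear polynomial of degree at most $\sum_iK_it_i$. For $T\subseteq S$, using $\hat\mu$ changes each $h_i$ by at most $\delta$ in $L_2$. By Hölder's inequality it changes $F$ by at most $s\delta$.

Apply Theorem 4 with $r=1/p$ and accuracy $\gamma/(2\Lambda)$. Take $\delta\le\delta_0/s$ and $\tau\le\min_i\epsilon_i/N$. With probability at least $1-\gamma$, we obtain $\mathbb E\prod_ih_i(T)$ within $\gamma/2$, for some $T=[d]\setminus J$ with $|J|\le N$. For this $T$, telescoping and Lemma 3(c) give
$$\Big|\mathbb E\prod_ih_i-\mathbb E\prod_im_{a_i}\Big|\le\sum_i\|h_1\cdots h_{i-1}\|_2\,\|h_i-m_{a_i}\|_2\le\gamma/2 .$$

For sharpness, apply [14, Theorem 2] with covariates $(V,Z)$. Every value in $[\mathrm{FNA}^-(m),\mathrm{FNA}^+(m)]$ arises from a coupling that preserves the distribution of $(V,Z,Y^*(a))$ for each $a$. Such a coupling preserves $m_a$ and the data distribution for every $S$. ∎

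## C Proofs for Section 4

### C.1 Proof of Lemma 3

Let $\Phi_T$ map coefficients $(c_\alpha(V))$, for $|\alpha|\le K$ and $U(\alpha)\subseteq T$, to $\sum_\alpha c_\alpha\phi_\alpha$. By (1) it is a contraction, and $Q_T=\Phi_T\Phi_T^*$. So $0\preceq Q_T\preceq I$ and $0\preceq\Pi_T\preceq I$.

(a) The indicator of $U(\alpha)\subseteq T$ is a monomial in $\mathbf 1_T$ of degree at most $K$. So (2) is a polynomial of degree at most $Kt$. Replacing $x_j^2$ by $x_j$ makes it multilinear without raising the degree. For $u\in\mathbb R^2$, Jensen's inequality gives
$$0\le u^\top F(\mathbf 1_T)u\le\|u_0m_0+u_1m_1\|_2^2\le u^\top Mu.$$
The entries lie in $[-1,1]$ because $\|m_a\|_2\le1$. Values of a multilinear polynomial on $[0,1]^d$ are averages of its values at the vertices, so both bounds extend.

(b) For $T\subseteq S$, the operator $\Pi_T$ is self-adjoint and its range consists of functions of $X$. So it annihilates $m_a-\mu_a$, and $F_{ab}(\mathbf 1_T)=\langle\mu_a,\Pi_T\mu_b\rangle$. The error bound follows from $\|\Pi_T\|\le1$. The degree bound follows as in (a).

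(c) Take the approximation in Definition 2 and drop the features whose support meets $J$. By (1), the dropped part has squared norm at most $|J|\tau\le\epsilon$. Hence $m_a=\Phi_Tc+e$, with $\|c\|^2\le B(\epsilon)$ and $\|e\|_2^2\le4\epsilon$. Write $\Sigma=\Phi_T^*\Phi_T$. Since $x(1-x)^t\le1/t$ on $[0,1]$,
$$\langle\Phi_Tc,(I-Q_T)^t\Phi_Tc\rangle=\langle c,\Sigma(I-\Sigma)^tc\rangle\le B(\epsilon)/t\le\epsilon .$$
Therefore $\langle m_a,(I-\Pi_T)m_a\rangle\le2\epsilon+8\epsilon$. The first inequality in (c) follows from $(I-\Pi_T)^2\preceq I-\Pi_T$. ∎

## D Proofs for Section 5

### D.1 Preliminaries

Put $R=1/p_0>2$. In D.1 and D.2, constants $C$ depend only on $(D,k,p_0)$. We write $x^{(i)}$ for $x$ with its first $i$ coordinates set to zero.

**Lemma 4.** *Let $F:\mathbb R^d\to\mathbb R$ be multilinear of degree at most $D$, with $|F|\le1$ on $\{0,1\}^d$. Let $x\in[0,R]^d$.*

*(a) We have $|F(x)|\le C$ and $\sum_j|\partial_jF(x)|\le C$.*

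*(b) For $2\le n\le d$, we have $\sum_{i=1}^n|\partial_iF(x^{(i)})|\le C(\log n)^D$.*

*Proof.* Write $F=\sum_{l\le D}F_l$ in homogeneous parts. Let $L_l$ be the symmetric $l$-linear form with $L_l(y,\dots,y)=F_l(y)$.

For $y\in[0,1]^d$, the polynomial $u\mapsto F(uy)$ is bounded by one on $[0,1]$. So its coefficients $F_l(y)$ are bounded by $C$. Next, for $y_1,\dots,y_l\in[0,1]^d$, the polynomial $F_l(\sum_iu_iy_i/l)$ is bounded by $C$ for $u\in[0,1]^l$. Its coefficient of $u_1\cdots u_l$ is $l!\,l^{-l}L_l(y_1,\dots,y_l)$, which is therefore bounded too. Splitting complex vectors into four nonnegative parts gives
$$|L_l(z_1,\dots,z_l)|\le C\prod_i\|z_i\|_\infty,\qquad z_i\in\mathbb C^d. \tag{5}$$
For any signs $\sigma_j$, we have $\sum_j\sigma_j\partial_jF(x)=\sum_ll\,L_l(\sigma,x,\dots,x)$. Together with (5), this proves (a).

For (b), write $\mathbf e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and $g(\theta)=\sum_{u=1}^n\mathbf e(-u\theta)$. The usual Dirichlet kernel bound gives $\int_0^1|g|\le C\log n$. Define vectors $x_\theta$ and $\sigma_\theta$ by
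$$(x_\theta)_j=x_j\,\mathbf e(\min\{j,n+1\}\theta),\qquad (\sigma_\theta)_i=\sigma_i\,\mathbf e(-i\theta)\,\mathbb I[i\le n].$$
For $i\le n$, orthogonality of characters gives $x^{(i)}=\int_0^1\mathbf e(-i\theta)\,x_\theta\,g(\theta)\,d\theta$. Therefore
$$\sum_{i\le n}\sigma_i\partial_iF_l(x^{(i)})=l\int_{[0,1]^{l-1}}L_l(\sigma_{\theta_1+\dots+\theta_{l-1}},x_{\theta_1},\dots,x_{\theta_{l-1}})\prod_{u<l}g(\theta_u)\,d\theta .$$
By (5), this is at most $C(\log n)^{l-1}$ in absolute value. Sum over $l$, and take $\sigma_i$ to be the sign of $\partial_iF(x^{(i)})$. ∎

Write $s=\mathbf 1_S$, and let $F^J$ be $F$ with the variables in $J$ set to zero. Using Euclidean norms on $\mathbb R^k$, define
$$\mathcal E_J(r)=\|F^J(rs)-F^J(rp\mathbf 1_{[d]})\|^2+\sum_{U\ne\emptyset}\|(\partial_UF^J)(rs)\|^2 .$$

**Lemma 5.** *For every $\zeta>0$ there is an integer $N(\zeta)\ge1$, depending also on $(D,k,p_0)$, with the following property. For every $F$ and $p$ as in Theorem 4, there is a nonrandom set $J$ with $|J|\le N(\zeta)$ and*
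$$\mathbb E\sup_{r\in[0,R]}\mathcal E_J(r)\le\zeta.$$

*Proof.* Let $\rho$ be uniform on $[1,R]$ and independent of $s$, and fix $\gamma>0$. Start from $J=\emptyset$. While some $j\notin J$ has $\mathbb E\|(\partial_jF^J)(\rho s)\|>\gamma$, add it to $J$.

Label the added variables $1,2,\dots$ in order. Since $\partial_iF$ does not depend on $x_i$, the derivative examined at step $i$ is $\partial_iF((\rho s)^{(i)})$. After $n\ge2$ steps, Lemma 4(b), applied to each component of $F$, gives $n\gamma\le C(\log n)^D$. So the number of steps is bounded in terms of $\gamma$ and $(D,k,p_0)$.

At the end, the numbers $a_j=\mathbb E\|(\partial_jF^J)(\rho s)\|$ satisfy $\max_ja_j\le\gamma$. They also satisfy $\sum_ja_j\le C$, by Lemma 4(a).

We use two norm comparisons. First, a polynomial of degree at most $D$ in independent Bernoulli$(p)$ variables, with $p\in[p_0,1-p_0]$, has $L_2$ norm at most $C$ times its $L_1$ norm. This is a consequence of hypercontractivity [18, Ch. 10]. Second, all norms on univariate polynomials of bounded degree are equivalent. So for any $h$ of degree at most $D$ and any $r\in[1,R]$,
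$$\big(\mathbb Eh(rs)^2\big)^{1/2}\le C\,\mathbb E\sup_{u\in[1,R]}|h(us)|\le C\,\mathbb E|h(\rho s)|.$$
Applying this to the components of each $\partial_jF^J$ gives
$$\sum_j\mathbb E\|(\partial_jF^J)(rs)\|^2\le C\sum_ja_j^2\le C\gamma,\qquad r\in[1,R]. \tag{6}$$

Fix such an $r$ and expand $F^J(rs)=\sum_{|U|\le D}b_U\prod_{j\in U}(s_j-p)$. The products are orthogonal, and $b_\emptyset=F^J(rp\mathbf 1_{[d]})$. Put $v=p(1-p)$. Each of the following is a weighted sum of the $\|b_U\|^2$ over $U\neq\emptyset$:

- the variance, with weights $v^{|U|}$;
- the total mean square of the first derivatives in $s$, with weights $|U|v^{|U|-1}$;
- the total mean square of all derivatives in $s$ of positive order, with weights $(1+v)^{|U|}-v^{|U|}$.

All these weights lie between $1/C$ and $C$. Derivatives in $s$ differ from derivatives of $F^J$ by factors in $[1,R^D]$. So (6) implies $\mathbb E\,\mathcal E_J(r)\le C\gamma$ for $r\in[1,R]$.

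Finally, $\mathcal E_J$ is a nonnegative polynomial in $r$ of degree at most $2D$. Its supremum on $[0,R]$ is at most $C$ times its average on $[1,R]$. Taking $\gamma$ small enough completes the proof. ∎

### D.2 Proof of Theorem 4

By Lemma 4(a), applied to $(G-F)/\delta_0$ on the variables in $S$, we can choose $\delta_0$ so that
$$|G(x)-F(x)|\le\eta/16\quad\text{for all }x\in[0,R]^d\text{ supported in }S. \tag{7}$$

*Step 1: the number of moves is bounded, whatever the $n_i$ are.* Suppose Algorithm 1 passes through $H_0\subset H_1\subset\dots\subset H_n$, with $n\ge2$. By (7), each move changes $F(r\mathbf 1_{S\setminus H})$ by more than $\eta/8$.

For $y\in\{0,1\}^n$, let $x(y)$ equal $ry_i$ on $H_i\setminus H_{i-1}$, equal $r$ on $S\setminus H_n$, and vanish outside $S$. On the cube, $F(x(y))$ agrees with a multilinear polynomial $\tilde F(y)$ of degree at most $D$. This polynomial is bounded there by $C$, by Lemma 4(a).

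The change at move $i$ is $\partial_i\tilde F(\mathbf 1^{(i)})$, up to sign. So Lemma 4(b) gives $n\eta/8\le C(\log n)^D$. Hence the algorithm makes at most $I$ moves, for some $I=I(D,k,p_0,\eta)$.

*Step 2: choice of the $n_i$.* Starting from $n_0=0$, define
$$\zeta_i=\frac{\eta}{I+1}\Big(\frac\eta4\Big)^2(1+R)^{-2n_i},\qquad n_{i+1}=n_i+N(\zeta_i),$$
and set $N=n_{I+1}$. Let $J_i$ be the set given by Lemma 5 for $\zeta_i$. By Markov's inequality and a union bound, with probability at least $1-\eta$,
$$\sup_{r\in[0,R]}\mathcal E_{J_i}(r)^{1/2}\le\frac\eta4(1+R)^{-n_i},\qquad i=0,\dots,I. \tag{8}$$

*Step 3: after $J_i$ is removed, any $n_i$ further removals matter little.* For any set $H$, multilinearity gives the exact expansion
$$F(r\mathbf 1_{S\setminus(J_i\cup H)})=\sum_{U\subseteq H}(\partial_UF^{J_i})(rs)\prod_{j\in U}(-rs_j).$$
The absolute values of the products sum to at most $(1+R)^{|H|}$. So on the event (8), simultaneously for all $r$ and all $H$ with $|H|\le n_i$,
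$$\big|F(r\mathbf 1_{S\setminus(J_i\cup H)})-F(rp\mathbf 1_{[d]\setminus J_i})\big|\le\eta/4. \tag{9}$$
Because this is uniform in $H$, the set $H$ may depend on $S$ and $G$.

*Step 4: the output.* Suppose the algorithm stops at index $i\le I$ with the set $H$. Then $|H|\le n_i$. The set $H'=H\cup(J_i\cap S)$ has at most $n_{i+1}$ elements, so it was a candidate for a further move. Since no move was made, the output is within $\eta/4$ of $G(r\mathbf 1_{S\setminus H'})$. By (7) and (9), the output is within
$$\eta/4+\eta/16+\eta/4<\eta$$
of $F(rp\mathbf 1_{[d]\setminus J_i})$. Finally, $|J_i|\le N$. ∎

### D.3 Proof of Theorem 3

On the event of Theorem 4, $\hat F$ is within $\eta$ of $F(x)$, where $x=(p/\bar p)\mathbf 1_{[d]\setminus J}\in[0,1]^d$. By Lemma 3(a), $\Delta=M-F(x)$ is positive semidefinite, so $|\Delta_{01}|\le\sqrt{\Delta_{00}\Delta_{11}}$. The claim follows from $0\le\Delta_{aa}\le\mathbb E\mu_a-\hat F_{aa}+\eta$ and $\mathrm{FNA}=\mathbb E\mu_0-M_{01}$. ∎

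### D.4 Proof of Theorem 5

**Upper bound.** The polynomial $\Gamma$ has positive semidefinite coefficients, and
$$\operatorname{tr}\Gamma(1)\le\sum_a\mathbb E\hat\mu_a^2\le\sum_a\mathbb E\hat\mu_a.$$
So $\hat r$ is well defined. The matrix $\Gamma(\hat r)-\Gamma(1/p)$ is either positive or negative semidefinite. In absolute value, its off-diagonal entry is therefore at most half its trace. This gives
$$|\widehat{\mathrm{FNA}}-\mathrm{FNA}|\le2\delta+|\Gamma_{01}(1/p)-M_{01}|+\tfrac12\sum_a|\Gamma_{aa}(1/p)-M_{aa}|. \tag{10}$$
The same bound holds directly when $\Gamma$ is constant.

Fix $a,b$ and let $w_U=\langle m_{a,U},m_{b,U}\rangle$. Completeness gives $M_{ab}=\sum_Uw_U$. The entry $\Gamma_{ab}(1/p)$ is within $2\delta p^{-K}$ of
$$\Gamma^\circ=\sum_{|U|\le K}p^{-|U|}\,\mathbb I[U\subseteq S]\,w_U .$$
By Cauchy–Schwarz, $|\mathbb E\Gamma^\circ-M_{ab}|\le\epsilon$. With sums now restricted to sets of size at most $K$, the same inequality gives $\sum_U|w_U|\le1$ and $\sum_{U\ni j}|w_U|\le\tau$.

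Convexity gives $p^{-i}-1\le(i/K)(p^{-K}-1)$ for $0\le i\le K$. Hence
$$\operatorname{Var}\Gamma^\circ=\sum_{U,U'}w_Uw_{U'}\big(p^{-|U\cap U'|}-1\big)\le\frac{p^{-K}-1}{K}\sum_j\Big(\sum_{U\ni j}|w_U|\Big)^2\le\tau(p^{-K}-1).$$
Substituting into (10) and using Minkowski's inequality proves the upper bound.

**Lower bound.** In both constructions the causes are independent fair signs, independent of $V$.

First let $L=\lceil1/\tau\rceil$ and let $V$ be uniform on $[L]$. Take $L$ disjoint blocks of $K$ causes, and let $\chi_v$ be the product of the causes in block $v$. For $\sigma\in\{-1,1\}^L$, set
$$Y^*(0)=\frac{1+\chi_V}2,\qquad Y^*(1)=\frac{1+\sigma_V\chi_V}2 .$$
There are no interactions above order $K$, and each cause has influence $1/(4L)\le\tau$. So these populations belong to $\mathcal P(K,\epsilon,\tau)$. Their FNA is $\#\{v:\sigma_v=-1\}/(2L)$.

The data distribution depends on $\sigma_v$ only if block $v$ is fully recorded. The number $n$ of such blocks is Binomial$(L,\pi)$, with $\pi=p^K$. Draw $\theta$ uniformly from $[0,1]$, and given $\theta$ set each $\sigma_v=-1$ independently with probability $\theta$.

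Given $n$, the expected posterior variance of $\theta$ is $1/(6(n+2))$. The expected posterior variance of the FNA is therefore
$$\frac1{4L^2}\Big(\frac{L-n}6+\frac{(L-n)^2}{6(n+2)}\Big)=\frac{(L+2)(L-n)}{24L^2(n+2)} .$$
This is convex in $n$. By Jensen's inequality and $L\le2/\tau$, the Bayes risk is at least
$$\frac{1-\pi}{24(L\pi+2)}\ge\frac{\tau(1-\pi)}{48(\pi+\tau)}\ge\frac1{192}\min\Big\{1,\ \frac{\tau(1-\pi)}{\pi}\Big\}.$$
For the last step, if $\tau\le3\pi$ we use $\pi+\tau\le4\pi$. Otherwise $\pi<1/3$, and the middle expression is at least $1/96$.

Second, let $V$ be Bernoulli$(\epsilon)$. When $V=0$, set both outcomes to zero. When $V=1$, set $Y^*(0)=(1+\chi)/2$ and $Y^*(1)=(1\pm\chi)/2$, where $\chi$ is the product of all $d$ causes. Choose $d>K$ with $p^d\le1/2$.

Both populations belong to the class, and their FNAs are $0$ and $\epsilon/2$. They generate the same data distribution unless $S=[d]$. So every estimator has mean squared error at least $\epsilon^2/32$ under one of them.

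Averaging the two lower bounds completes the proof. ∎
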